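\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bi{\mathbf{i}}
\def\bk{\mathbf{k}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\bB{\mathbf{B}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf A short proof of the asymptotic expansions for the additive measure of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_t^\theta$, $\|\theta\|<\sqrt2$, be the additive measure of a branching Brownian motion in $\R^d$ whose offspring distribution satisfies $\sum_k k(\log k)^{1+\lambda}p_k<\infty$. For $\lambda$ large enough, Hou, Ren and Song (2023) obtained almost sure expansions, to any order $m$, of $\mu_t^\theta((-\infty,\bb\sqrt t\,])$ and of $\mu_t^\theta((\ba,\bb])$. We give a short, self-contained proof of both. It rests on one elementary inequality, which bounds the fluctuation of $\mu_t^\theta(f)$ over a unit of time by the Gaussian $L^2$ norm of $f$. The argument also weakens the moment assumptions, to $\lambda>\frac32(m+1)$ for the first expansion and $\lambda>\frac32(m+d+1)$ for the second.
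\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

In a branching random walk in $\R^d$, each particle of generation $n$ is replaced in generation $n+1$ by children, whose displacements from their parent form an independent copy of a fixed point process. Asmussen and Kaplan \cite{AK1,AK2} established almost sure central and local limit theorems for the counting measure of generation $n$. Biggins \cite{Biggins92} obtained a local limit theorem for the measure in which a particle at $\bx$ carries a weight proportional to $e^{-\theta\cdot\bx}$.

More is known for the branching Wiener process, in which the displacements are independent standard normal vectors. For its counting measure, Chen \cite{Chen01} found the exact rates of convergence in the two limit theorems. R\'ev\'esz, Rosen and Shi \cite{RRS05} expanded the local limit theorem to all orders under a second moment condition on the number of children. Gao and Liu \cite{GL21} expanded the central limit theorem to all orders under a logarithmic moment condition. For walks on a lattice, see Gr\"ubel and Kabluchko \cite{GK17}.

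Our subject is the continuous-time model, branching Brownian motion. It starts from one particle at the origin of $\R^d$. Each particle performs a standard Brownian motion for an exponential time of mean $1$, and is then replaced, where it stands, by $k$ children with probability $p_k$, $k\ge0$. All displacements, lifetimes and offspring numbers are independent, and we normalize $\sum_k kp_k=2$. Write $N(t)$ for the population at time $t$ and $\bX_u(t)$ for the position of $u\in N(t)$. The additive measure with parameter $\theta\in\R^d$ is
\[
\mu_t^\theta:=e^{-(1+\frac{\|\theta\|^2}{2})t}\sum_{u\in N(t)}e^{-\theta\cdot\bX_u(t)}\,\delta_{\bX_u(t)+\theta t},
\]
and its total mass $W_t(\theta)$ is the additive martingale.

For $d=1$ and $\theta=0$, the first order behavior of this measure was determined in \cite{AK2} and by Kang \cite{Kang99}. Hou, Ren and Song \cite{HRS} proved expansions of every order, for all $d$ and all $\|\theta\|<\sqrt2$. The purpose of this paper is to give a simpler proof of their two theorems.

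\subsection{Notation}

Let $\N=\{0,1,\dots\}$ and $\mathbf 1=(1,\dots,1)$. Inequalities between vectors, and the boxes $(-\infty,\bb]$, $(\ba,\bb]$ and $[\ba,\bb]$, are understood coordinatewise. For $\bk\in\N^d$ we put $|\bk|=\sum_jk_j$, $\bk!=\prod_jk_j!$, $\bz^{\bk}=\prod_jz_j^{k_j}$ and $D^{\bk}=\partial_1^{k_1}\cdots\partial_d^{k_d}$. The standard normal density on $\R$ is $\phi$, and the standard normal distribution function on $\R^d$ is $\Phi_d$.

The branching Brownian motion is taken right-continuous, with law $\P$ and natural filtration $(\F_t)$. By a \emph{test function} we mean a Borel function $f:\R^d\to\R$ of at most polynomial growth, and we write $\mu_t^\theta(f)=\int f\,\mathrm d\mu_t^\theta$. Let $\{\bB_t,\Pi\}$ be a standard Brownian motion in $\R^d$ started at $\mathbf 0$, and set
\[
P_tf(\by):=\Pi\big(f(\by+\bB_t)\big),\qquad \|f\|_t:=\Pi\big(f(\bB_t)^2\big)^{1/2}.
\]
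For $t>0$, $L^2_t$ is the $L^2$ space of the law of $\bB_t$. The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on $d,\theta,\lambda,(p_k)$ and the fixed indices $m,J,\bk$, but never on a time variable or a test function.

\subsection{Main results}

Our moment condition is
\begin{equation}\label{LlogL}
\sum_{k=1}^\infty k(\log k)^{1+\lambda}p_k<\infty .
\end{equation}
Define the Hermite polynomials by $H_k\phi=(-1)^k\phi^{(k)}$, and for $\bk\in\N^d$ put
\[
h_{\bk,t}(\bx):=t^{|\bk|/2}\prod_{j=1}^dH_{k_j}\Big(\frac{x_j}{\sqrt t}\Big),\qquad
M_t^{(\bk,\theta)}:=\mu_t^\theta(h_{\bk,t}).
\]
Since $h_{\bk,t}(\bx)$ is a polynomial in $(t,\bx)$, these make sense at $t=0$ too. Proposition \ref{prop:mart} shows that the martingale $M_t^{(\bk,\theta)}$ has a limit $M_\infty^{(\bk,\theta)}$, almost surely and in $L^1$, when $\|\theta\|<\sqrt2$ and \eqref{LlogL} holds with $\lambda>|\bk|/2$.

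\begin{thrm}\label{thm1}
Let $\|\theta\|<\sqrt2$ and $m\in\N$, and assume \eqref{LlogL} with $\lambda>\frac32(m+1)$. For each $\bb\in\R^d$, almost surely as $s\to\infty$,
\[
\mu_s^\theta\big((-\infty,\bb\sqrt s\,]\big)
=\sum_{\ell=0}^m\frac{(-1)^\ell}{s^{\ell/2}}\sum_{|\bk|=\ell}\frac{D^{\bk}\Phi_d(\bb)}{\bk!}M_\infty^{(\bk,\theta)}+o(s^{-m/2}).
\]
\end{thrm}

\begin{thrm}\label{thm2}
Let $\|\theta\|<\sqrt2$ and $m\in\N$, and assume \eqref{LlogL} with $\lambda>\frac32(m+d+1)$. For each pair $\ba<\bb$ in $\R^d$, almost surely as $s\to\infty$,
\begin{align*}
s^{d/2}\mu_s^\theta\big((\ba,\bb]\big)
={}&\sum_{\ell=0}^m\frac1{s^{\ell/2}}\sum_{j=0}^\ell(-1)^j\sum_{|\bk|=j}\frac{M_\infty^{(\bk,\theta)}}{\bk!}
\sum_{|\bi|=\ell-j}\frac{D^{\bk+\bi+\mathbf 1}\Phi_d(\mathbf 0)}{\bi!}\int_{[\ba,\bb]}\bz^{\bi}\,\mathrm d\bz\\
&+o(s^{-m/2}).
\end{align*}
\end{thrm}

\begin{remark}
These are the expansions of \cite[Theorems 1.1 and 1.2]{HRS}, which assume $\lambda>\max\{3m+8,\,d(3m+5)\}$ and $\lambda>\max\{d(3m+5),\,3m+3d+8\}$ respectively. Our thresholds are less than half of these, and the first does not depend on $d$. We do not claim that they are optimal.
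\end{remark}

\begin{remark}
The version in \cite[Remark 1.3]{HRS}, with branching rate $\beta>0$ and offspring mean $\nu>1$, is also covered. Brownian scaling reduces it to the case $\beta(\nu-1)=1$. The exponent $a$ and the factor $q$ in \eqref{GW} are then multiplied by $\beta$, which affects only the constants in the proof of Lemma \ref{lem:step}.
\end{remark}

We now describe the proof and where its ingredients come from. The only estimate on the branching process is Lemma \ref{lem:step}: over one unit of time, $\mu_t^\theta(f)$ deviates from its conditional mean by $O(t^{-1-\lambda}\|f\|_t)$ in $L^1$. Because this holds uniformly in $f$, and in a norm for which the Hermite polynomials are orthogonal, Parseval's identity controls the whole tail of a Hermite series at once (Lemma \ref{lem:tail}). The same estimate gives the convergence of the martingales. In Section \ref{Main}, Doob's inequality turns the $L^1$ bound into an almost sure expansion in continuous time (Lemma \ref{lem:main}), from which both theorems follow. In contrast with \cite{HRS}, we need no spine decomposition, no fractional moment inequality, no logarithmic moment bound for $W_t(\theta)$, and no pointwise estimate of a Hermite series.

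Truncating in order to get an $L^1$ part and an $L^2$ part is a classical device, used for branching diffusions by Asmussen and Hering \cite{AH76}. Bansaye, Berah and Cloez \cite{BBC} combine it with a telescoping sum and a contraction of the mean semigroup to prove laws of large numbers. Hermite expansions underlie \cite{RRS05,GL21,HRS}. From \cite{HRS} we borrow the time grid $n^{1/\kappa}$ and the removal of exponentially large families on unit time intervals; the proof of Proposition 2.6 there contains our Lemma \ref{lem:step} for $f=h_{\bk,t}$ at integer times, with a constant depending on $\bk$. Perturbing the set slightly to pass between grid times goes back to \cite{AH76,AK2}, and Liu, Ren and Song \cite{LRS13} compare indicators with smoothed functions for the same purpose.

\section{Preliminaries}\label{pre}

From here on, $\|\theta\|<\sqrt2$ is fixed and \eqref{LlogL} holds for some $\lambda>0$. We abbreviate $\mu_t=\mu_t^\theta$ and $M_t^{\bk}=M_t^{(\bk,\theta)}$. Put
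\[
\gamma:=\frac13\Big(1-\frac{\|\theta\|^2}2\Big)>0,\qquad
\bY_v(t):=\bX_v(t)+\theta t,\qquad
w_v(t):=e^{-3\gamma t-\theta\cdot\bY_v(t)},
\]
so that $\mu_t(f)=\sum_{v\in N(t)}w_v(t)f(\bY_v(t))$.

\subsection{Many-to-one formula}

We recall two moments of a continuous-time Galton--Watson process $(K_r)$ with $K_0=1$ and branching rate $1$ (see \cite[Chapter III]{AN72}). If its offspring distribution has mean $1+a$ and second factorial moment $q$, then
\begin{equation}\label{GW}
\E K_r=e^{ar},\qquad\text{and, if } q<\infty,\qquad \E\big(K_r(K_r-1)\big)=q\int_0^re^{a(2r-y)}\,\mathrm dy .
\end{equation}
In particular $\E\,\#N(t)=e^t$.

Let $\mathcal G$ be the $\sigma$-field generated by all lifetimes and offspring numbers. Given $\mathcal G$, the position of each $v\in N(t)$ has the law of $\bB_t$. Completing the square in the Gaussian density gives, for any test function $f$,
\begin{equation}\label{many-to-one}
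\E\big(w_v(t)f(\bY_v(t))\,\big|\,\mathcal G\big)
=e^{-t}\,\Pi\big(e^{-\theta\cdot\bB_t-\|\theta\|^2t/2}f(\bB_t+\theta t)\big)
=e^{-t}\,\Pi\big(f(\bB_t)\big).
\end{equation}
Summing over $v$ yields $\E\mu_t(f)=P_tf(\mathbf 0)$. Hence, by the branching property,
\begin{equation}\label{Markov}
\E\big(\mu_t(f)\,\big|\,\F_s\big)=\mu_s(P_{t-s}f),\qquad 0\le s\le t.
\end{equation}

\subsection{Some facts on Hermite polynomials}

It is classical that $\{h_{\bk,t}:\bk\in\N^d\}$ is an orthogonal basis of $L^2_t$, and that
\begin{equation}\label{Hermite}
\|h_{\bk,t}\|_t^2=\bk!\,t^{|\bk|},\qquad P_{t-s}h_{\bk,t}=h_{\bk,s},\qquad 0\le s\le t.
\end{equation}
Integrating $H_k\phi=(-1)^k\phi^{(k)}$ in each coordinate, we find that the coefficient of $h_{\bk,t}$ in the expansion of $1_{(-\infty,\bx]}$ is
\begin{equation}\label{coef}
c_{\bk}(t,\bx):=\frac{\Pi\big(h_{\bk,t}(\bB_t);\,\bB_t\le\bx\big)}{\bk!\,t^{|\bk|}}
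=\frac{(-1)^{|\bk|}}{\bk!\,t^{|\bk|/2}}\,(D^{\bk}\Phi_d)\Big(\frac{\bx}{\sqrt t}\Big).
\end{equation}
Every derivative of $\Phi_d$ is bounded, and so is $\bz\cdot\nabla D^{\bk}\Phi_d(\bz)$. Therefore, uniformly in $t\ge1$ and $\bx\in\R^d$,
\begin{equation}\label{coef-bound}
|c_{\bk}(t,\bx)|\lesssim t^{-|\bk|/2},\qquad
|\partial_tc_{\bk}(t,\bx)|+\|\nabla_{\bx}c_{\bk}(t,\bx)\|\lesssim t^{-1/2}.
\end{equation}

\subsection{Moment estimates for the additive measure}

\begin{lemma}\label{lem:step}
For all $0\le s<t\le s+1$ and every test function $f$,
\[
\E\big|\mu_t(f)-\mu_s(P_{t-s}f)\big|\lesssim(1+t)^{-1-\lambda}\,\|f\|_t .
\]
\end{lemma}
\textbf{Proof:}
Whenever a particle dies during $(s,t]$ leaving more than $e^{\gamma t}$ children, delete those children and all their descendants. This lowers the offspring mean by
\[
\varepsilon:=\sum_{k>e^{\gamma t}}kp_k\lesssim(1+t)^{-1-\lambda},
\]
where we used \eqref{LlogL} and $\varepsilon\le2$. For $u\in N(s)$, let $N_u$ be the set of undeleted particles of $N(t)$ that descend from $u$ or equal $u$. Given $\F_s$, we may apply \eqref{GW} to $\#N_u$ with $r=t-s\le1$, $a=1-\varepsilon$ and $q\le2e^{\gamma t}$. Since $\E\,\#N(s)=e^s$, we get
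\begin{equation}\label{counts}
e^{-t}\,\E\sum_{u\in N(s)}\#N_u=e^{-\varepsilon(t-s)}\ge1-\varepsilon,\qquad
e^{-t}\,\E\sum_{u\in N(s)}(\#N_u)^2\lesssim e^{\gamma t}.
\end{equation}
Write $w_v,\bY_v$ for $w_v(t),\bY_v(t)$. We keep only the undeleted particles of small weight:
\[
S_u:=\sum_{v\in N_u}w_vf(\bY_v)1_{\{w_v\le e^{-2\gamma t}\}},\qquad S:=\sum_{u\in N(s)}S_u .
\]
By \eqref{counts}, the expected number of deleted particles in $N(t)$ is at most $\varepsilon e^t$. Also, $w_v>e^{-2\gamma t}$ exactly when $-\theta\cdot\bY_v>\gamma t$. Thus \eqref{many-to-one} gives
\begin{equation}\label{first}
\E|\mu_t(f)-S|\le\varepsilon\,\Pi\big(|f(\bB_t)|\big)+\Pi\big(|f(\bB_t)|;\,-\theta\cdot\bB_t>\gamma t\big)
\le\big(\varepsilon+e^{-\gamma^2t/8}\big)\|f\|_t .
\end{equation}
In the last step we used the Cauchy--Schwarz inequality and the fact that $\theta\cdot\bB_t$ is centered normal with variance at most $2t$.

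By Cauchy--Schwarz again,
\[
S_u^2\le e^{-2\gamma t}\,\#N_u\sum_{v\in N_u}w_vf(\bY_v)^2 .
\]
The $S_u$ are independent given $\F_s$, and the sets $N_u$ are $\mathcal G$-measurable. So \eqref{many-to-one} and \eqref{counts} give
\begin{equation}\label{second}
\E\big[(S-\E(S|\F_s))^2\big]\le\E\sum_{u\in N(s)}S_u^2
\le e^{-2\gamma t}\,\|f\|_t^2\;e^{-t}\,\E\sum_{u\in N(s)}(\#N_u)^2\lesssim e^{-\gamma t}\|f\|_t^2 .
\end{equation}
Finally, by \eqref{Markov},
\[
\E\big|\mu_t(f)-\mu_s(P_{t-s}f)\big|\le2\,\E|\mu_t(f)-S|+\E\big|S-\E(S|\F_s)\big|,
\]
and the lemma follows from \eqref{first} and \eqref{second}.
\hfill$\Box$

\begin{lemma}\label{lem:tail}
Let $J$ be an integer with $1\le J<2\lambda$. If $t>0$ and the test function $f$ is orthogonal in $L^2_t$ to every $h_{\bk,t}$ with $|\bk|<J$, then
\[
\E|\mu_t(f)|\lesssim t^{-J/2}\,\|f\|_t .
\]
\end{lemma}
\textbf{Proof:}
Write $f=\sum_{|\bk|\ge J}a_{\bk}h_{\bk,t}$ in $L^2_t$. For $0<s\le t$, Jensen's inequality shows that $P_{t-s}$ is a contraction from $L^2_t$ to $L^2_s$, so it may be applied term by term. By \eqref{Hermite},
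\begin{equation}\label{contraction}
\|P_{t-s}f\|_s^2=\sum_{|\bk|\ge J}a_{\bk}^2\,\bk!\,s^{|\bk|}\le(s/t)^J\|f\|_t^2 .
\end{equation}
Put $t_n:=\min\{n,t\}$ and $f_n:=P_{t-t_n}f$. Since $f$ is orthogonal to the constants, $\mu_0(f_0)=\Pi(f(\bB_t))=0$. Hence
\[
\mu_t(f)=\sum_{n=1}^{\lceil t\rceil}\Big(\mu_{t_n}(f_n)-\mu_{t_{n-1}}(P_{t_n-t_{n-1}}f_n)\Big).
\]
In this sum $n-1<t_n\le n$, so Lemma \ref{lem:step} and \eqref{contraction} give
\[
\E|\mu_t(f)|\lesssim\sum_{n=1}^\infty n^{-1-\lambda}\,(n/t)^{J/2}\,\|f\|_t .
\]
The series converges because $J<2\lambda$.
\hfill$\Box$

\subsection{Convergence of the martingales}

\begin{prop}\label{prop:mart}
If $|\bk|<2\lambda$, then $M_t^{\bk}$ is a martingale that converges almost surely and in $L^1$. For every $\eta<\lambda-|\bk|/2$, its limit satisfies $M_t^{\bk}-M_\infty^{\bk}=o(t^{-\eta})$ almost surely.
\end{prop}
\textbf{Proof:}
By \eqref{Markov} and \eqref{Hermite}, $M^{\bk}_t$ is a right-continuous martingale. Put $\rho:=\lambda-|\bk|/2>0$. Lemma \ref{lem:step} with $f=h_{\bk,n}$ gives $\E|M_n^{\bk}-M_{n-1}^{\bk}|\lesssim n^{-1-\rho}$. So the martingale converges in $L^1$, hence also almost surely, and $\E|M_\infty^{\bk}-M_n^{\bk}|\lesssim n^{-\rho}$. Choose $\eta'\in(\eta,\rho)$. By Doob's maximal inequality,
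\[
\P\Big(\sup_{t\ge2^j}\big|M_t^{\bk}-M_{2^j}^{\bk}\big|>2^{-j\eta'}\Big)
\le2^{j\eta'}\,\E\big|M_\infty^{\bk}-M_{2^j}^{\bk}\big|\lesssim2^{-j(\rho-\eta')}.
\]
The Borel--Cantelli lemma now gives $M_t^{\bk}-M_\infty^{\bk}=O(t^{-\eta'})$ almost surely.
\hfill$\Box$

\section{Proof of the main results}\label{Main}

Both theorems come from the following expansion, whose coefficients were computed in \eqref{coef}.

\begin{lemma}\label{lem:main}
Let $m\in\N$ and $\lambda>\frac32(m+1)$, and let $\bx:[1,\infty)\to\R^d$ be a deterministic Lipschitz function. Almost surely as $s\to\infty$,
\[
\mu_s\big((-\infty,\bx(s)]\big)=\sum_{|\bk|\le m}c_{\bk}(s,\bx(s))\,M_\infty^{\bk}+o(s^{-m/2}).
\]
\end{lemma}
\textbf{Proof:}
Let $J:=3m+3$, so that $J<2\lambda$. For $n\ge1$ define
\[
r_n:=n^{1/(m+1)},\qquad\delta_n:=r_n^{1/4-m/2},\qquad
\bx_n^\pm:=\bx(r_n)\pm2\delta_n\mathbf 1,\qquad f_n^\pm:=1_{(-\infty,\bx_n^\pm]}.
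\]

\textbf{Step 1:} We expand $\mu_s(P_{r_n-s}f_n^\pm)$. The test function
\[
g_n^\pm:=f_n^\pm-\sum_{|\bk|<J}c_{\bk}(r_n,\bx_n^\pm)\,h_{\bk,r_n}
\]
is orthogonal in $L^2_{r_n}$ to every $h_{\bk,r_n}$ with $|\bk|<J$, and $\|g_n^\pm\|_{r_n}\le\|f_n^\pm\|_{r_n}\le1$. By \eqref{Markov} and \eqref{Hermite}, the process
\[
R_n^\pm(s):=\mu_s(P_{r_n-s}f_n^\pm)-\sum_{|\bk|<J}c_{\bk}(r_n,\bx_n^\pm)\,M_s^{\bk},\qquad0\le s\le r_n,
\]
is a martingale with terminal value $\mu_{r_n}(g_n^\pm)$. It is right-continuous, because $P_{r_n-s}f_n^\pm(\by)$ is continuous in $(s,\by)$ for $s<r_n$. Doob's maximal inequality and Lemma \ref{lem:tail} give
\[
\P\Big(\sup_{s\le r_n}|R_n^\pm(s)|>r_n^{-m/2-1/4}\Big)\lesssim r_n^{m/2+1/4-J/2}=n^{-1-\frac1{4(m+1)}} .
\]
This is summable, so almost surely $\sup_{s\le r_n}|R_n^\pm(s)|\le r_n^{-m/2-1/4}$ for all large $n$.

In the rest of the proof $s$ is large and $n$ is determined by $r_{n-1}<s\le r_n$. From $(r_n-s)r_n^m\le r_n^{m+1}-s^{m+1}\le1$ and the Lipschitz property of $\bx$, we get
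\begin{equation}\label{mesh}
r_n-s\le r_n^{-m}=o(\delta_n),\qquad\|\bx(s)-\bx(r_n)\|\le\delta_n .
\end{equation}
Hence, by \eqref{coef-bound},
\[
|c_{\bk}(r_n,\bx_n^\pm)-c_{\bk}(s,\bx(s))|\lesssim s^{-1/2}\delta_n=o(s^{-m/2}).
\]
Each $M_s^{\bk}$ with $|\bk|<J$ converges, by Proposition \ref{prop:mart}. So almost surely, for both signs,
\begin{equation}\label{smoothed}
\mu_s(P_{r_n-s}f_n^\pm)=\sum_{|\bk|<J}c_{\bk}(s,\bx(s))\,M_s^{\bk}+o(s^{-m/2}).
\end{equation}
Since $|c_{\bk}(s,\cdot)|\lesssim s^{-|\bk|/2}$, the terms with $|\bk|>m$ can be absorbed in the error. In the other terms $M_s^{\bk}$ can be replaced by $M_\infty^{\bk}$, by Proposition \ref{prop:mart} with $\eta=(m-|\bk|)/2$. Thus both $\mu_s(P_{r_n-s}f_n^+)$ and $\mu_s(P_{r_n-s}f_n^-)$ have the expansion stated in the lemma.

\medskip
\textbf{Step 2:} We squeeze $\mu_s((-\infty,\bx(s)])$ between these two quantities. By \eqref{mesh},
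\[
f_n^-(\by+\bz)\le1_{(-\infty,\bx(s)]}(\by)\le f_n^+(\by+\bz)\qquad\text{for all }\by\in\R^d\text{ and }\|\bz\|\le\delta_n,
\]
and
\[
\Pi\big(\|\bB_{r_n-s}\|>\delta_n\big)\le\Pi\big(\|\bB_1\|>r_n^{1/4}\big)=:\varepsilon_n=o(s^{-m/2}).
\]
Taking $\bz=\bB_{r_n-s}$ and averaging, we obtain
\[
P_{r_n-s}f_n^--\varepsilon_n\le1_{(-\infty,\bx(s)]}\le P_{r_n-s}f_n^++\varepsilon_n\qquad\text{on }\R^d.
\]
Now integrate against $\mu_s$. Its total mass $M_s^{\mathbf 0}$ converges almost surely, so the terms $\pm\varepsilon_n$ contribute $o(s^{-m/2})$, and the lemma follows from Step 1.
\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm1}:}
Apply Lemma \ref{lem:main} to $\bx(s)=\bb\sqrt s$, which is Lipschitz on $[1,\infty)$, and insert \eqref{coef}.
\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm2}:}
By inclusion--exclusion, $\mu_s((\ba,\bb])$ is the alternating sum of $\mu_s((-\infty,\bx])$ over the $2^d$ vertices $\bx$ of $[\ba,\bb]$. The same alternating sum of $c_{\bk}(s,\bx)$ equals
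\[
\int_{[\ba,\bb]}\partial_{z_1}\cdots\partial_{z_d}\,c_{\bk}(s,\bz)\,\mathrm d\bz
=\frac{(-1)^{|\bk|}}{\bk!\,s^{(|\bk|+d)/2}}\int_{[\ba,\bb]}(D^{\bk+\mathbf 1}\Phi_d)\Big(\frac{\bz}{\sqrt s}\Big)\mathrm d\bz .
\]
Apply Lemma \ref{lem:main}, with $m+d$ in place of $m$, to each vertex regarded as a constant function. We get, almost surely,
\[
s^{d/2}\mu_s\big((\ba,\bb]\big)=\sum_{|\bk|\le m+d}\frac{(-1)^{|\bk|}M_\infty^{\bk}}{\bk!\,s^{|\bk|/2}}
\int_{[\ba,\bb]}(D^{\bk+\mathbf 1}\Phi_d)\Big(\frac{\bz}{\sqrt s}\Big)\mathrm d\bz+o(s^{-m/2}).
\]
By Taylor's formula, uniformly in $\bz\in[\ba,\bb]$,
\[
(D^{\bk+\mathbf 1}\Phi_d)\Big(\frac{\bz}{\sqrt s}\Big)
=\sum_{|\bi|\le m}\frac{D^{\bk+\bi+\mathbf 1}\Phi_d(\mathbf 0)}{\bi!\,s^{|\bi|/2}}\,\bz^{\bi}+o(s^{-m/2}).
\]
After substitution, the terms with $|\bk|+|\bi|>m$ are $o(s^{-m/2})$. Grouping the others by $\ell=|\bk|+|\bi|$ and $j=|\bk|$ gives the theorem.
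\hfill$\Box$

\end{document}
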